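\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
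\newcommand{\slr}{\mathfrak{sl}(2,\mathbb{R})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\operatorname{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[$\varphi$-symmetric contact metric manifolds]{The classification of $\varphi$-symmetric contact metric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A contact metric manifold is $\varphi$-symmetric, in the sense of Boeckx and Vanhecke, if the reflections in its Reeb orbits are local isometries. We prove that such a manifold is either a Sasakian $\varphi$-symmetric space or a non-Sasakian $(\kappa,\mu)$-space. This answers a question of Boeckx, who settled the case of a locally homogeneous contact metric structure, and it completes the local classification in every dimension. The proof also determines, on a dense open set, all Riemannian metrics which admit an isometric half-turn at each point. As a consequence, we find all Lie algebras carrying a non-Sasakian $\varphi$-symmetric structure: in dimension at least five there are two infinite families and the single algebra $\su(2)\ltimes\CC^2$.
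\end{abstract}

\maketitle

\section{Introduction}

Contact metric geometry has very few symmetric spaces. A locally symmetric contact metric manifold is either Sasakian of constant curvature $1$ or locally the unit tangent bundle of a Euclidean space \cite{BC2}. A better adapted notion is obtained by reflecting in the Reeb orbits rather than in points. For Sasakian manifolds this leads to the \emph{$\varphi$-symmetric} spaces of Takahashi \cite{Ta}, which fibre locally over Hermitian symmetric spaces and were classified by Jim\'enez and Kowalski \cite{JK}. Boeckx and Vanhecke \cite{BoV} extended the notion to all contact metric manifolds by asking that these reflections be local isometries. This property is often called strong local $\varphi$-symmetry, to distinguish it from a weaker condition on $\nabla R$ (see \cite{BBV}). We call it simply $\varphi$-symmetry.

The known non-Sasakian examples are the $(\kappa,\mu)$-spaces of Blair, Koufogiorgos and Papantoniou \cite{BKP}. Boeckx proved that they are $\varphi$-symmetric \cite{Bo1} and classified them \cite{Bo2}. Whether there are any others is stated as an open question in \cite{Bo3}, where it is shown that there are none among locally homogeneous contact metric structures. The answer is also known for $K$-contact manifolds \cite{BuV}, for unit tangent bundles \cite{BoV} and in dimension three \cite{CPV}. When the reflections are assumed to preserve the contact distribution one obtains the sub-Riemannian symmetric spaces classified by Bieliavsky, Falbel and Gorodski \cite{BFG}; related characterisations of $(\kappa,\mu)$-spaces appear in \cite{BC1,DL,LL2}. To our knowledge the general case has remained open. Its difficulty is that an isometry need not preserve the Reeb field.

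Our main result, Theorem \ref{main}, answers the question. For any connected contact metric manifold $M$, with no assumption of homogeneity, completeness or analyticity, it states:
\[
M\text{ is }\varphi\text{-symmetric}\iff
\begin{array}{l}
M\text{ is a Sasakian }\varphi\text{-symmetric space}\\
\text{or a non-Sasakian }(\kappa,\mu)\text{-space.}
\end{array}
\]
In particular the reflections are automatically automorphisms of the structure, and \cite{JK,Bo2} now give the full local classification.

The proof begins by forgetting the contact structure. Call a unit tangent vector $v$ \emph{axial} if the half-turn about $v$ preserves the curvature tensor and all its covariant derivatives. In Theorem \ref{riem} we describe every Riemannian manifold with an axial vector at each point. On a dense open set it is locally the product of a symmetric space and one of the following: a multiply warped product over an interval, a line bundle over a symmetric space, a Lie group of dimension at most five, or a homogeneous space of Stiefel type. The second class consists of the Killing-transversally symmetric spaces of \cite{GGV}.

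There are three steps. First, a standard application of a theorem of Pr\"ufer, Tricerri and Vanhecke \cite{PTV} reduces the problem to locally homogeneous metrics. Next, we show that the axial vectors close to $v$ fill out an open part of the unit sphere of a subspace $V$, and that all rotations of $V$ belong to the isotropy group (Lemma \ref{axes}). This is akin to the fact that an infinite closed irreducible group generated by reflections is the full orthogonal group \cite{EP}. If $\dim V\geq2$ the metric splits off a space form or a three-dimensional factor, and the Reeb field can be analysed directly (Section \ref{moving}). If $\dim V=1$ the Killing fields form a symmetric Lie algebra, which we determine from the Bianchi identity alone (Section \ref{isolated}). In proving that there are no further examples we use none of the partial results quoted above.

Section \ref{lie} deals with left-invariant structures. The problem of finding the Lie groups with a $\varphi$-symmetric Sasakian structure was studied in dimension five in \cite{CF,LL1}, and in higher dimensions by Andrada and N\'u\~nez Sullca \cite{AN}, whose paper motivated this one. In Theorem \ref{liethm} we solve the non-Sasakian counterpart of this problem in all dimensions.

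\section{Preliminaries}

All manifolds are smooth and connected, and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. For a unit vector field $\xi$ we write $\eta=g(\xi,\cdot)$ and $\D=\Ker\eta$, and we use the convention $d\eta(X,Y)=g(\nabla_X\xi,Y)-g(\nabla_Y\xi,X)$. On a vector space with a symmetric bilinear form, bivectors act by $(x\wedge y)z=\ip xzy-\ip yzx$.

\subsection{Contact metric manifolds}
The facts recalled here can be found in \cite[Chapters 6 and 7]{Blair}. A \emph{contact metric structure} $(\varphi,\eta,\xi,g)$ on $M^{2n+1}$, $n\ge1$, consists of a Riemannian metric $g$, a unit vector field $\xi$ with dual form $\eta$, and an endomorphism $\varphi$ such that
\[
\varphi^2=-\I+\xi\otimes\eta,\qquad d\eta(X,Y)=2g(X,\varphi Y).
\]
The tensor $h=\frac12\mathcal L_\xi\varphi$ is symmetric, anticommutes with $\varphi$ and annihilates $\xi$. Moreover
\begin{equation}\label{basic}
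\nabla_X\xi=-\varphi X-\varphi hX,\qquad \nabla_\xi\varphi=0 .
\end{equation}
Thus the Reeb orbits are geodesics, $-\varphi h$ is the symmetric part of $\nabla\xi$, and $\xi$ is Killing exactly when $h=0$. It follows from \eqref{basic} that the Jacobi operator $\ell=R(\cdot,\xi)\xi$ satisfies
\begin{equation}\label{riccati}
\ell=\I-h^2+\varphi\nabla_\xi h\qquad\text{on }\D .
\end{equation}

The manifold is a \emph{$(\kappa,\mu)$-space}, for constants $\kappa$ and $\mu$, if
\[
R(X,Y)\xi=\kappa\big(\eta(Y)X-\eta(X)Y\big)+\mu\big(\eta(Y)hX-\eta(X)hY\big).
\]
Equivalently, $R(\D,\D)\xi=0$ and
\begin{equation}\label{kmu}
\ell=\kappa\I+\mu h\qquad\text{on }\D .
\end{equation}
It is Sasakian if and only if $R(X,Y)\xi=\eta(Y)X-\eta(X)Y$ for all $X,Y$.

\subsection{Axial vectors}
Let $(M,g)$ be a Riemannian manifold. The \emph{half-turn} about a unit vector $v\in T_pM$ is the linear isometry $\sigma_v$ that fixes $v$ and equals $-\I$ on $v^\perp$.

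\begin{definition}
A unit vector $v\in T_pM$ is \emph{axial} if $\sigma_v$ preserves $(\nabla^jR)_p$ for every $j\geq0$. A contact metric manifold is \emph{$\varphi$-symmetric} if for each point $p$ there is a local isometry $s_p$ fixing $p$ whose differential at $p$ is $\sigma_{\xi_p}$.
\end{definition}

The isometry $s_p$ fixes the Reeb orbit of $p$ pointwise and acts as $-\I$ on its normal bundle. Hence it is the geodesic reflection in that orbit, and the definition agrees with the one in \cite{BoV}. The Reeb field of a $\varphi$-symmetric manifold is clearly axial at every point.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(a)] \cite{Ta} On a Sasakian manifold, the reflections in the Reeb orbits are local automorphisms if and only if $g((\nabla_{X_1}R)(X_2,X_3)X_4,X_5)=0$ for all $X_i\in\D$.
\item[(b)] \cite{Bo1} Every non-Sasakian $(\kappa,\mu)$-space is $\varphi$-symmetric.
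\end{enumerate}
\end{theorem}

The manifolds in (a) are the \emph{Sasakian $\varphi$-symmetric spaces}.

A \emph{scalar invariant} of $g$ is a linear combination of complete contractions of tensor products of the tensors $\nabla^jR$.

\begin{theorem}[\cite{PTV}]\label{ptv}
A Riemannian manifold all of whose scalar invariants are constant is locally homogeneous.
\end{theorem}

\begin{lemma}\label{invariants}
If $f$ is a scalar invariant and $v\in T_pM$ is axial, then $(\grad f)_p\in\R v$. Consequently, if $M$ has a field $\xi$ of axial vectors with $\eta\wedge d\eta$ nowhere zero, then $(M,g)$ is locally homogeneous.
\end{lemma}

\begin{proof}
The vector $\grad f$ is obtained from the tensors $\nabla^jR$ by products and contractions, so $\sigma_v$ fixes it. In the second statement we therefore have $df=u\eta$ for some function $u$. Then $0=\eta\wedge d(u\eta)=u\,\eta\wedge d\eta$, so $f$ is constant and Theorem \ref{ptv} applies.
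\end{proof}

\subsection{The model spaces}\label{modelsec}
Let $n\geq2$, let $q\neq0$ be a symmetric bilinear form on $\R^2$, and give $\R^n\oplus\R^2$ the form $\ip\cdot\cdot\oplus q$. We define the Lie algebra
\[
\g_{n,q}=\Lambda^2(\R^n\oplus\R^2),\qquad [T,x\wedge y]=Tx\wedge y+x\wedge Ty .
\]
According to the signature of $q$, it is one of
\begin{equation}\label{five}
\so(n+2),\quad \so(n+1,1),\quad \so(n,2),\quad \so(n+1)\ltimes\R^{n+1},\quad \so(n,1)\ltimes\R^{n,1}.
\end{equation}
Let $G_{n,q}$ be the corresponding connected group of linear or affine transformations. It contains $SO(n)$, with Lie algebra $\Lambda^2\R^n$.

Fix an area form $\varepsilon$ on $\R^2$, and define $\zeta\in\Lambda^2\R^2$ and $a\in\slr$ by $u\wedge w=\varepsilon(u,w)\zeta$ and $q(u,w)=\varepsilon(u,aw)$. Then $\g_{n,q}=\so(n)\oplus\R\zeta\oplus(\R^n\otimes\R^2)$, the element $\zeta$ commutes with $\so(n)$, and
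\begin{equation}\label{stiefel}
[\zeta,x\otimes u]=x\otimes au,\qquad
[x\otimes u,y\otimes w]=q(u,w)\,x\wedge y+\ip xy\varepsilon(u,w)\,\zeta .
\end{equation}
Every nonzero $a\in\slr$ occurs for exactly one $q$.

\begin{definition}\label{models}
A \emph{model space} is a Riemannian manifold of one of the following types.
\begin{enumerate}
\item[(I)] The product of an interval and $\R^k\times N_1\times\dots\times N_r$, with a metric
\[
dt^2+b_t+f_1(t)^2g_1+\dots+f_r(t)^2g_r .
\]
Here $k,r\geq0$, $b_t$ is a curve of inner products on $\R^k$, the $f_i$ are positive functions and the $(N_i,g_i)$ are irreducible symmetric spaces.
\item[(II)] $N\times\R$ with the metric $g_N+(dt+\vartheta)^2$, where $(N,g_N)$ is locally symmetric and $\vartheta$ is a one-form on $N$ with $d\vartheta$ parallel.
\item[(III)] A Lie group with a left-invariant metric, whose Lie algebra has an orthonormal basis $\zeta,x,y,z_1,\dots,z_d$, $0\leq d\leq2$, with the $z_i$ central and
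\[
[x,y]=c\,\zeta\neq0,\qquad [\zeta,x],[\zeta,y]\in\zeta^\perp,\qquad \ip{[\zeta,x]}{x}+\ip{[\zeta,y]}{y}=0 .
\]
\item[(IV)] One of the spaces $G_{n,q}/SO(n)$, or the quotient of $SU(2)\times SL(2,\R)$ by the diagonal $SO(2)$, with any invariant metric.
\end{enumerate}
\end{definition}

\begin{lemma}\label{converse}
Each point of a model space is fixed by a local isometry whose differential is a half-turn. The same holds for the product of a model space and a locally symmetric space.
\end{lemma}

\begin{proof}
In type (I), use point symmetries of $\R^k$ and of the $N_i$. In type (II), let $s$ be the symmetry of $N$ at $y_0$. It preserves $d\vartheta$, so locally $s^*\vartheta-\vartheta=df$ with $f(y_0)=0$, and we take $(y,t)\mapsto(s(y),t-f(y))$. In type (III), $\sigma_\zeta$ is an isometric automorphism of the Lie algebra. In type (IV), the isotropy representation has exactly one trivial summand, a line, which is orthogonal to the other summands for every invariant metric. The half-turn about this line is induced by an involution of the Lie algebra: this follows from \eqref{stiefel} for $\g_{n,q}$, and for $\su(2)\oplus\slr$ it is the involution fixing $\so(2)\oplus\so(2)$. For a product, use a point symmetry in the second factor.
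\end{proof}

\begin{lemma}\label{closed}
Let $\xi$ be a unit vector field with $d\eta=0$. If at every point $\sigma_\xi$ preserves $R$, $\nabla R$, $\nabla\xi$ and $\nabla^2\xi$, then $M$ is locally of type \textup{(I)}.
\end{lemma}

\begin{proof}
Locally $\eta=dt$ and $g=dt^2+g_t$. Consider, on a level set of $t$, the intrinsic covariant derivatives of the second fundamental form and of the intrinsic curvature. By the Gauss equation they are built from $g,\xi,\nabla\xi,\nabla^2\xi,R$ and $\nabla R$, so they are invariant under $-\I$. They have odd degree, hence they vanish. Thus $g_t$ is locally symmetric and $\partial_tg_t$ is $g_t$-parallel. The latter implies that the Levi-Civita connection of $g_t$ does not depend on $t$. Therefore all the $g_t$ are parallel for one locally symmetric metric, and its local de Rham decomposition gives the stated form.
\end{proof}

\subsection{Locally homogeneous manifolds}\label{lochom}
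Let $(M,g)$ be locally homogeneous and fix $o\in M$. We use the following standard facts \cite{Si,No,KN}. The metric is real analytic. The compact group $K\subset O(T_oM)$ preserving all the tensors $(\nabla^jR)_o$ is identified, through the differential, with the group of germs of isometries fixing $o$. It acts by automorphisms on the finite-dimensional Lie algebra $\ii$ of germs of Killing fields at $o$, which we endow with the negative of the bracket of vector fields. Evaluation $\ii\to T_oM$ is onto, and its kernel $\ii_o\subset\so(T_oM)$ is the Lie algebra of $K$.

A tensor field near $o$ is \emph{invariant} if $\ii$ annihilates it. Every $\ii_o$-invariant tensor or subspace at $o$ has a unique invariant extension, and this correspondence is $K$-equivariant. Composing flows of Killing fields, we obtain local isometries $\psi_p$ which depend smoothly on $p$ near $o$, preserve all invariant tensor fields, and satisfy $\psi_p(o)=p$ and $\psi_o=\mathrm{id}$.

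\begin{lemma}\label{axes}
Let $v\in T_oM$ be axial and put $V:=\R v\oplus\ii_ov$. Then:
\begin{enumerate}
\item[(a)] $V$ is invariant under $\ii_o$ and $\sigma_v$, and $K$ contains $SO(V)$, acting trivially on $V^\perp$;
\item[(b)] every continuous field $\xi$ of axial vectors with $\xi_o=v$ is, near $o$, a section of the invariant distribution $\V$ that extends $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\sigma_v\in K$, for $T\in\ii_o$ we have
\[
2\,v\wedge Tv=T-\sigma_vT\sigma_v\in\ii_o .
\]
Also $[v\wedge w,v\wedge w']=w\wedge w'$ for $w,w'\perp v$. Hence $\so(V)\subset\ii_o$. If $\dim V\geq2$, the orbit of $v$ under the identity component of $K$ contains the unit sphere of $V$ and has the same dimension. Being connected, it equals this sphere, so $V$ is $\ii_o$-invariant. This is also clear if $\dim V=1$. Finally, $\sigma_v$ preserves every subspace containing $v$.

(b) Let $w\in T_oM$ be axial. Then $\sigma_w\sigma_v\in K$ rotates the plane of $v$ and $w$ by twice their angle and fixes its orthogonal complement. As $K$ is closed, the logarithm of this rotation lies in $\ii_o$ when $w$ is close enough to $v$. In that case $v\wedge w\in\ii_o$, and so $w\in V$. Now apply this to $w=(d\psi_p)^{-1}\xi_p$, which is axial and tends to $v$ as $p\to o$.
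\end{proof}

\section{The case \texorpdfstring{$\dim V\geq2$}{dim V at least 2}}\label{moving}

In this section $(M,g)$ is locally homogeneous, $v\in T_oM$ is axial and $\dim V\geq2$. We work in a small neighbourhood of $o$.

\begin{proposition}\label{product}
$M$ is a Riemannian product $F\times N$ with $N$ locally symmetric, possibly a point, and one of the following holds:
\begin{enumerate}
\item[(a)] $TF=\V$, and $F$ has constant curvature $c$;
\item[(b)] $\dim V=2$ and $TF=\V\oplus\R z$, where $z$ is an invariant unit vector field orthogonal to $\V$ with
\begin{equation}\label{berger}
\nabla_zz=0,\qquad \nabla_Xz=-\tau\,jX\quad(X\in\V).
\end{equation}
Here $\tau\neq0$ is a constant and $j$ is the rotation of $\V$ by a right angle.
\end{enumerate}
\end{proposition}

\begin{proof}
For $Y$ a section of $\V$, let $B(X,Y)$ be the component of $\nabla_XY$ in $\V^\perp$. This is an invariant tensor field, and its value at $o$ is preserved by $SO(V)$ and by $\sigma_v$. Since $SO(V)$ acts trivially on $V^\perp$, we get $B(V^\perp,V)=0$ and
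\[
B(X,Y)=g(X,Y)Z_0+g(jX,Y)Z_1\qquad(X,Y\in V)
\]
for some $Z_0,Z_1\in V^\perp$, the second term being present only if $\dim V=2$. The vector $Z_0=B(v,v)$ is fixed by $\sigma_v$, so $Z_0=0$. If $B=0$ then $\V$ is parallel.

Otherwise $\dim V=2$ and $Z_1=\tau z$ with $\tau\neq0$ and $|z|=1$. Both $j$ and $z$ are $\ii_o$-invariant, and we extend them invariantly. The isometry with differential $\sigma_v$ sends the field $z$ to $-z$, so $(\nabla z)_o$ anticommutes with $\sigma_v$. It also commutes with $SO(V)$, so it preserves $V$ and $V^\perp$. As $\sigma_v=-\I$ on $V^\perp$, it vanishes on $V^\perp$. For $X,Y\in V$ we have $g(\nabla_Xz,Y)=-g(z,B(X,Y))=-\tau g(jX,Y)$. This proves \eqref{berger} and shows that $\V\oplus\R z$ is parallel.

In both cases de Rham's theorem gives a splitting $M=F\times N$, which is preserved by the isometries $\psi_p$. Since $\sigma_v=-\I$ on $T_oN$, the derivative of the curvature of $N$ vanishes at $o$, and hence everywhere. In case (a), $SO(V)$ is transitive on the planes of $T_oF$, so $F$ has constant curvature.
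\end{proof}

\begin{proposition}\label{contact2}
Suppose in addition that $g$ belongs to a contact metric structure whose Reeb field is everywhere axial, with $\xi_o=v$. Then \eqref{kmu} holds near $o$ for some constants $\kappa,\mu$.
\end{proposition}

\begin{proof}
By Lemma \ref{axes}, $\xi$ is a section of $\V$. We keep the notation of the previous proof.

Assume first that $\dim N>0$. Let $Y$ be a nowhere vanishing vector field on $N$, lifted to $F\times N$. Then $Y\in\D$, $\nabla_\xi Y=0$ and $R(Y,\xi)=0$. Since $TF$ is parallel, $g(\nabla_X\xi,Y)=0$ for all $X$, so $g(\nabla_Y\xi,X)=d\eta(Y,X)=2g(Y,\varphi X)$. Therefore
\[
W:=\nabla_Y\xi=[Y,\xi]=-2\varphi Y .
\]
The field $W$ is nowhere zero and orthogonal to $\xi$. It lies in $\V$ because $B(Y,\xi)=0$, and $\nabla_\xi W=0$ by \eqref{basic}. Hence
\[
0=R(Y,\xi)\xi=-\nabla_\xi W-\nabla_W\xi=-\nabla_W\xi .
\]
It follows that $[W,\xi]=0$ and $R(W,\xi)\xi=0$. In case (b) we would have $0=B(\xi,W)=\tau g(j\xi,W)z$, which is impossible. So we are in case (a) with $c=0$, and then $\ell=0$.

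Assume now that $N$ is a point. In case (a), $\ell=c\I$ on $\D$. In case (b), put $e=j\xi$, so that $\{\xi,e,z\}$ is an orthonormal frame and $\varphi e=\pm z$. From \eqref{berger} and $\nabla_\xi\xi=0$ we obtain
\[
\nabla_\xi z=-\tau e,\qquad \nabla_\xi e=\tau z,\qquad \nabla_e\xi=ue-\tau z,\qquad \nabla_z\xi=be
\]
for some functions $u$ and $b$. Since $b+\tau=d\eta(z,e)=\pm2$, the function $b$ is constant. Using $[z,\xi]=(b+\tau)e$, we compute
\[
\ell z=-\nabla_\xi(be)-(b+\tau)\nabla_e\xi=\tau^2z-(b+\tau)u\,e .
\]
The rotation of $\V$ by the angle $\pi$ preserves $R$, so $g(R(z,\xi)\xi,e)=0$. Thus $u=0$. The symmetric part $-\varphi h$ of $\nabla\xi$ then interchanges $e$ and $z$ up to the constant factor $\frac12(b-\tau)$, so $he=\lambda e$ and $hz=-\lambda z$ with $\lambda$ constant. The operator $\ell$ is also diagonal in this frame. Its eigenvalues on $\D$ are $\tau^2$ and the sectional curvature of the invariant distribution $\V$, and both are constant. If $\lambda\neq0$ this gives \eqref{kmu}. If $\lambda=0$, then $\ell=\I$ on $\D$ by \eqref{riccati}.
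\end{proof}

\section{The case \texorpdfstring{$\dim V=1$}{dim V = 1}}\label{isolated}

\subsection{A symmetric decomposition}
Let $(M,g)$ be locally homogeneous and let $v\in T_oM$ be axial. Let $\g\subset\ii$ be a $\sigma_v$-invariant subalgebra such that $\g\to T_oM$ is onto and $\kk:=\g\cap\ii_o$ annihilates $v$. When $\dim V=1$ we take $\g=\ii$; the extra generality is needed only in Section \ref{lie}. The vector $v$ extends to a $\g$-invariant unit vector field $\xi$, which is preserved by the isometry with differential $\sigma_v$.

Let $\m\cong T_oM$ be the orthogonal complement of $\kk$ in $\g$ for a $K$-invariant inner product on $\ii$. We give $\m$ the inner product of $T_oM$ and write $\m=\R\zeta\oplus\p$, where $\zeta$ corresponds to $v$ and $\p$ to $v^\perp$. Since $\kk v=0$, the involution $\sigma_v$ acts trivially on $\kk$, so its eigenspaces on $\g$ are $\kk\oplus\R\zeta$ and $\p$. Hence
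\[
\g=\kk\oplus\R\zeta\oplus\p,\qquad \kk\subset\so(\p),\qquad[\kk,\zeta]=0,
\]
and for $X,Y\in\p$ we may write
\[
[\zeta,X]=AX\in\p,\qquad [X,Y]=r(X,Y)+\omega(X,Y)\zeta,\qquad r(X,Y)\in\kk .
\]
Let $S$ be the symmetric part of $A$, and define $\Omega$ by $\omega(X,Y)=\ip{\Omega X}{Y}$. The Jacobi identity shows that $\kk$ commutes with $A$, $S$ and $\Omega$, and that
\begin{gather}
\omega(AX,Y)+\omega(X,AY)=0,\label{Aomega}\\
\sum_{\mathrm{cyc}}\big(r(X,Y)Z+\omega(X,Y)AZ\big)=0\label{bianchi}
\end{gather}
for $X,Y,Z\in\p$. Below, a \emph{submodule} is a $\kk$-invariant subspace of $\p$.

The Levi-Civita connection is the sum of the canonical connection, for which $\g$-invariant tensor fields are parallel, and the tensor $\Lambda\colon\m\to\so(\m)$ given by
\[
2\ip{\Lambda(X)Y}{Z}=\ip{[X,Y]_\m}{Z}-\ip{[Y,Z]_\m}{X}+\ip{[Z,X]_\m}{Y};
\]
see \cite[Chapter X]{KN}. Thus $\Lambda(\zeta)\zeta=0$ and, for $X,Y\in\p$,
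\begin{equation}\label{nomizu}
\Lambda(X)Y=\big(\ip{SX}{Y}+\tfrac12\omega(X,Y)\big)\zeta,\qquad \Lambda(\zeta)Y=\big(A-S-\tfrac12\Omega\big)Y .
\end{equation}
In particular $\nabla\xi=-S-\frac12\Omega$ on $\p$. So $d\eta=-\omega$ at $o$, and $\xi$ is Killing if and only if $S=0$.

\begin{definition}
We say that $\g$ is \emph{reduced} if $\Ker\Omega\cap\Ker S$ contains no nonzero $A$-invariant submodule.
\end{definition}

We are free to add to $\zeta$ a central element of $\kk$. This changes $A$ and $r$, but it affects neither $\omega$, $S$, the metric, nor the property of being reduced.

\subsection{Algebraic lemmas}
In this subsection and the next we assume that \emph{$\g$ is reduced, $\omega\neq0$ and $S\neq0$.}

\begin{lemma}\label{isotypic}
There is an irreducible $\kk$-module $E$ with $\p\cong E^m$. In particular, $\kk$ acts faithfully on $E$.
\end{lemma}

\begin{proof}
The isotypic components of $\p$ are mutually orthogonal and are preserved by $A$, $S$ and $\Omega$. Let $U$ be one on which $\omega\neq0$. Take $X,Y\in U$ and $Z\in U^\perp$, and pair \eqref{bianchi} with $Z$. Only one term survives, and we get $\omega(X,Y)\ip{AZ}{Z}=0$. Hence $S=0$ on $U^\perp$, and so $S\neq0$ on $U$. If $\omega$ were nonzero on another component, the same argument would give $S=0$ on $U$. Therefore $U^\perp\subset\Ker\Omega\cap\Ker S$, and $U^\perp=0$ because $\g$ is reduced.
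\end{proof}

\begin{lemma}\label{generic}
There is an irreducible submodule $U$ with $AU\not\subset U$ and $\Omega U\neq0$. In particular $m\geq2$.
\end{lemma}

\begin{proof}
Suppose that $A$ preserves every irreducible submodule. Then it preserves all submodules, and taking orthogonal complements we see that $A^t$ and $S$ do too. By Schur's lemma the symmetric map $S$ is a scalar on each irreducible submodule. These scalars coincide, because the graph of an isomorphism between two distinct irreducible submodules is again an irreducible submodule. So $S=c\I$, and $e^{tA}$ is $e^{ct}$ times an orthogonal map. By \eqref{Aomega} it preserves $\omega\neq0$, whence $c=0$, a contradiction.

The irreducible submodules are the images of the nonzero elements $f$ of the vector space $\Hom_\kk(E,\p)$. The condition $Af(E)\subset f(E)$ says that $(f,Af)\colon E\oplus E\to\p$ has rank at most $\dim E$. By the above it defines a proper algebraic subset. So does the condition $\Omega f=0$, and we choose $f$ outside both.
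\end{proof}

\begin{lemma}\label{unique}
If $m=2$, then $r$ is the only $\kk$-valued two-form on $\p$ which satisfies \eqref{bianchi} for the given $\omega$ and $A$.
\end{lemma}

\begin{proof}
The difference $r_0$ of two solutions is an algebraic curvature tensor with values in $\kk$. Write $\p=U\oplus U^\perp$ with both summands isomorphic to $E$. For $X,Y\in U$ and $Z\in U^\perp$, the Bianchi identity gives $r_0(X,Y)Z\in U\cap U^\perp=0$. Hence $r_0(U,U)=0$ by faithfulness, and likewise $r_0(U^\perp,U^\perp)=0$. For $X\in U$ and $Y\in U^\perp$, pair symmetry gives $\ip{r_0(X,Y)Z}{W}=\ip{r_0(Z,W)X}{Y}=0$.
\end{proof}

\subsection{The reduced Lie algebras}
For nondegenerate $\omega$, the next result should be compared with the classification in \cite{BFG}.

\begin{proposition}\label{algebra}
After adding a central element of $\kk$ to $\zeta$, one of the following holds:
\begin{enumerate}
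\item[(a)] $\omega$ has rank two, and $\R\zeta\oplus\p$ is a subalgebra of type \textup{(III)};
\item[(b)] $(\g,\kk)\cong(\g_{n,q},\so(n))$ for some $n\geq2$ and $q\neq0$;
\item[(c)] $\g\cong\su(2)\oplus\slr$ and $\kk=\R J$ is the diagonal $\so(2)$, where $J$ is a complex structure on $\p$ and $\omega(\cdot,J\cdot)$ is definite.
\end{enumerate}
In cases \textup{(b)} and \textup{(c)} we have $m=2$.
\end{proposition}

\begin{proof}
Suppose first that $r=0$ for some choice of $\zeta$. Then \eqref{bianchi} says that $\omega\wedge(\alpha\circ A)=0$ for every $\alpha\in\p^*$. Since $A\neq0$, the form $\omega$ has rank two and $A$ vanishes on $\Ker\Omega$. The submodule $(\Imm\Omega+\Imm A)^\perp$ is annihilated by $\Omega$, $A$ and $A^t$, so it is zero and $\dim\p\leq4$. Taking an orthonormal basis $x,y$ of $\Imm\Omega$ and using \eqref{Aomega}, we obtain (a).

From now on $r\neq0$ for every choice of $\zeta$. In particular $\kk\neq0$, so $n:=\dim E\geq2$.

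\smallskip
\noindent\emph{The case $n\geq3$.} Let $U$ be as in Lemma \ref{generic}. By irreducibility, $\omega|_U$ is zero or nondegenerate. For $\alpha\in\p^*$ vanishing on $U$, \eqref{bianchi} gives $\omega|_U\wedge(\alpha\circ A)|_U=0$. If $\omega|_U$ were nondegenerate it would have rank at least four, which would force $AU\subset U$. Hence $\omega|_U=0$. The equivariant maps
\[
U\to(\p/U)^*,\quad X\mapsto\omega(X,\cdot),\qquad\qquad U\to\p/U,\quad X\mapsto AX+U
\]
are thus well defined and nonzero, hence injective. For $X,Y\in U$ and $Z\in\p$, \eqref{bianchi} gives
\[
r(X,Y)Z\equiv\omega(X,Z)AY-\omega(Y,Z)AX\pmod U .
\]
So, for independent $X$ and $Y$, the element $r(X,Y)$ acts on $\p/U\cong E^{m-1}$ with rank two, and its image is spanned by $AX$ and $AY$. Its rank on $E$ is even, and therefore $m=2$. Now $U\to\p/U\cong E$ is bijective, so every plane of $E$ is the image of an element of $\kk$. A skew-symmetric map whose image is the plane spanned by $x$ and $y$ is a multiple of $x\wedge y$. We conclude that $\kk=\so(E)$.

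Thus $\kk=\so(n)$ and $\p=\R^n\otimes\R^2$. By Schur's lemma, $\omega=\ip\cdot\cdot\otimes\varepsilon$ for an area form $\varepsilon$ and $A=\I\otimes a$. By \eqref{Aomega}, $0\neq a\in\slr$. Lemma \ref{unique} shows that the brackets are those in \eqref{stiefel}, which is (b).

\smallskip
\noindent\emph{The case $n=2$.} Here $\kk=\R J$, where $J$ is a complex structure making $\p\cong\CC^m$. The map $A$ is complex linear, and it is not a complex scalar by Lemma \ref{generic}. Write $r=\rho\,J$. Then $\rho$ and $\omega$ are real $(1,1)$-forms. They are linearly independent, since $\rho=c\,\omega$ would allow us to make $r$ vanish by replacing $\zeta$ with $\zeta+cJ$. For each complex linear form $\alpha$ on $\p$, \eqref{bianchi} gives
\begin{equation}\label{forms}
i\,\rho\wedge\alpha+\omega\wedge(\alpha\circ A)=0 .
\end{equation}
Choose a complex basis $\alpha_1,\dots,\alpha_m$ of such forms with $\alpha_2=\alpha_1\circ A$. Then \eqref{forms} implies $\omega\wedge\alpha_1\wedge\alpha_2=\rho\wedge\alpha_1\wedge\alpha_2=0$. Hence the coefficients of $\alpha_k\wedge\bar\alpha_l$ in $\omega$ and $\rho$ vanish for $k\geq3$ and, the forms being real, also for $l\geq3$. If $m\geq3$ there is therefore a vector $Z\neq0$ in the kernel of both forms. Then \eqref{bianchi} reads $\rho(X,Y)JZ+\omega(X,Y)AZ=0$, contradicting their independence. So $m=2$.

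If $\omega$ were degenerate, its kernel would be an $A$-invariant complex line $\Ker\alpha$. Then $\omega$ would be a multiple of $\alpha\wedge\bar\alpha$, and $\alpha\circ A$ a multiple of $\alpha$. By \eqref{forms} we would get $\rho\wedge\alpha=0$, so that the real form $\rho$ would also be a multiple of $\alpha\wedge\bar\alpha$. This again contradicts independence. Thus $\omega$ defines a nondegenerate Hermitian form on $\CC^2$, for which $A$ is skew-Hermitian by \eqref{Aomega}. Adding a multiple of $J$ to $\zeta$, we may assume that $A$ has zero complex trace. It remains nonzero because $S\neq0$.

If the Hermitian form is indefinite, we may identify $(\p,\omega)$ with $(\R^2\otimes\R^2,\ip\cdot\cdot\otimes\varepsilon)$, where $J$ rotates the first factor. Then $\su(1,1)$ becomes $\I\otimes\slr$, so $A=\I\otimes a$, and Lemma \ref{unique} gives (b) with $n=2$.

If it is definite, then $\p$ is the sum of two $\omega$-orthogonal complex lines $\p_\pm$ on which $A=\pm\lambda J$, with $\lambda\neq0$. The element $\zeta\pm\lambda J$ acts as $\pm2\lambda J$ on $\p_\pm$ and as zero on $\p_\mp$. Hence the brackets
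\[
[\p_+,\p_-]=0,\qquad [X,Y]=\omega(X,Y)(\zeta\pm\lambda J)\quad(X,Y\in\p_\pm)
\]
satisfy \eqref{bianchi}, and by Lemma \ref{unique} they are those of $\g$. So $\g$ is the sum of the ideals $\R(\zeta\pm\lambda J)\oplus\p_\pm$. Since $\omega(X,JX)$ has the same sign on $\p_+$ and $\p_-$, one ideal is $\su(2)$ and the other is $\slr$. This is (c).
\end{proof}

\subsection{The Jacobi operator}

\begin{proposition}\label{contact1}
Suppose that the locally homogeneous metric $g$ belongs to a contact metric structure whose Reeb field is everywhere axial, and that $\dim V=1$ for $v=\xi_o$. Then \eqref{kmu} holds near $o$ for some constants $\kappa,\mu$.
\end{proposition}

\begin{proof}
By Lemma \ref{axes} the Reeb field is the invariant extension of $v$. Hence $\varphi$, $h$ and $\ell$ are invariant, and it is enough to prove \eqref{kmu} at $o$. If $h=0$ it follows from \eqref{riccati}.

Let $h\neq0$, so that $S\neq0$. Since $\omega=-d\eta$ is nondegenerate on $\p$, the algebra $\g=\ii$ is reduced. By Proposition \ref{algebra}, either $\dim\p=2$ or $\p\cong E^2$. Let $\lambda\neq0$ be an eigenvalue of $h$. The eigenspaces $\p_\lambda$ and $\p_{-\lambda}=\varphi\p_\lambda$ are nonzero submodules, so in either case they are irreducible and $\p=\p_\lambda\oplus\p_{-\lambda}$. Thus $h^2=\lambda^2(\I-\xi\otimes\eta)$ near $o$.

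Differentiating this identity and $h\varphi=-\varphi h$ along $\xi$, we see that $\nabla_\xi h$ anticommutes with both $h$ and $\varphi$. Therefore $P:=\varphi\nabla_\xi h$ commutes with $h$ and anticommutes with $\varphi$. It also commutes with $\kk$, and it is symmetric by \eqref{riccati}. By Schur's lemma $P$ is a scalar on each of $\p_{\pm\lambda}$, and the two scalars are opposite. Hence $P=\mu h$, and \eqref{riccati} gives \eqref{kmu} with $\kappa=1-\lambda^2$.
\end{proof}

\section{The main theorems}

\begin{theorem}\label{main}
Let $(M,\varphi,\eta,\xi,g)$ be a contact metric manifold. The following are equivalent:
\begin{enumerate}
\item[(i)] $\xi_p$ is axial for every $p\in M$;
\item[(ii)] $M$ is $\varphi$-symmetric;
\item[(iii)] the reflections in the Reeb orbits are local automorphisms of $(\varphi,\eta,\xi,g)$;
\item[(iv)] $M$ is a Sasakian $\varphi$-symmetric space or a non-Sasakian $(\kappa,\mu)$-space.
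\end{enumerate}
\end{theorem}

\begin{proof}
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear.

\smallskip
\noindent(i)$\Rightarrow$(iv) For $X,Y\in\D$ the vector $R(X,Y)\xi$ is fixed by $\sigma_\xi$ and orthogonal to $\xi$, so it vanishes. By Lemma \ref{invariants} the metric is locally homogeneous. Propositions \ref{contact2} and \ref{contact1} then show that \eqref{kmu} holds near each point, for some constants $\kappa,\mu$. Comparing the parts of \eqref{riccati} and \eqref{kmu} which commute with $\varphi$, we get $h^2=(1-\kappa)\I$ on $\D$. So $\kappa$ is determined by the structure at each point, and it is constant on $M$ by connectedness.

If $\kappa<1$, then $h$ is nowhere zero, $\mu$ is constant for the same reason, and $M$ is a non-Sasakian $(\kappa,\mu)$-space. If $\kappa=1$, then $h=0$ and $R(X,Y)\xi=\eta(Y)X-\eta(X)Y$, so $M$ is Sasakian. Since $\sigma_\xi$ preserves $\nabla R$, the condition in Theorem \ref{known}(a) holds.

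\smallskip
\noindent(iv)$\Rightarrow$(iii) This implication is known (compare \cite{DL}), and we recall the reason. The Sasakian case is Theorem \ref{known}(a). In the other case the reflection $s_p$ is an isometry by Theorem \ref{known}(b), and by \cite{BKP} we have
\begin{align*}
(\nabla_X\varphi)Y&=g(X+hX,Y)\xi-\eta(Y)(X+hX),\\
(\nabla_Xh)Y&=g\big(X,(1-\kappa)\varphi Y+h\varphi Y\big)\xi+\eta(Y)h(\varphi X+\varphi hX)-\mu\,\eta(X)\varphi hY .
\end{align*}
Together with \eqref{basic}, these identities form a system of ordinary differential equations for $(\xi,\varphi,h)$ along any curve. The pull-back of $(\xi,\varphi,h)$ by $s_p$ solves the same system and has the same value at $p$. Hence the two triples agree near $p$.
\end{proof}

The same arguments give the purely Riemannian classification. No continuity is required of the axial vectors.

\begin{theorem}\label{riem}
Let $(M,g)$ be a Riemannian manifold with an axial vector at every point. Then each point of a dense open set $M^\circ\subset M$ has a neighbourhood isometric to an open subset of $M_0\times N$, where $M_0$ is a model space and $N$ is locally symmetric, possibly a point. If $M$ is locally homogeneous one can take $M^\circ=M$. Conversely, every such product has an axial vector at each point.
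\end{theorem}

\begin{proof}
The converse is Lemma \ref{converse}.

Assume first that $M$ is locally homogeneous, and let $v\in T_oM$ be axial. We argue by induction on $\dim M$. If $\dim V\geq2$ we apply Proposition \ref{product}. In its case (a), the factor $F$ is of type (I) in polar coordinates about a nearby point. In its case (b), \eqref{berger} shows that $z$ is a unit Killing field. The local quotient of $F$ by $z$ is a locally homogeneous surface, and the differential of $g(z,\cdot)$ is a constant multiple of its area form. So $F$ is of type (II).

Let now $\dim V=1$ and $\g=\ii$, and let $\xi$ be the invariant extension of $v$. By homogeneity, each point $p$ near $o$ is fixed by a local isometry which preserves $\xi$ and has differential $\sigma_{\xi_p}$. There are four possibilities.
\begin{itemize}
\item If $\omega=0$, then $d\eta=0$ and $M$ is locally of type (I) by Lemma \ref{closed}.
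\item If $S=0$, then $\xi$ is Killing, and locally $g=g_N+(dt+\vartheta)^2$ with $\xi=\partial_t$. The isometries above induce point symmetries of $g_N$ which preserve $d\vartheta$. Hence $g_N$ is locally symmetric and $d\vartheta$ is parallel, which is type (II).
\item If $\g$ is not reduced, let $U\neq0$ be an $A$-invariant submodule of $\Ker\Omega\cap\Ker S$. By \eqref{nomizu} we have $\Lambda(\m)U\subset U$, so the invariant extension of $U$ is parallel. Thus locally $M=M'\times N$ with $T_oN=U$, and both factors are locally homogeneous. Since $\sigma_v=-\I$ on $U$, the factor $N$ is locally symmetric. The vector $v$ is axial for $M'$, and the induction hypothesis applies.
\item Otherwise Proposition \ref{algebra} shows that $M$ is locally of type (III) or (IV).
\end{itemize}

For general $M$, let $M_1$ be the open set where some scalar invariant has nonzero differential, and let $M_2$ be the interior of its complement. Then $M^\circ=M_1\cup M_2$ is open and dense. The components of $M_2$ are locally homogeneous by Theorem \ref{ptv}. Near a point of $M_1$, choose a scalar invariant $f$ with $df\neq0$ and put $\xi=\grad f/|\grad f|$. By Lemma \ref{invariants} the axial vectors there are $\pm\xi$. The same lemma, applied to the invariant $|df|^2$, gives $d|df|\wedge df=0$, that is, $d\eta=0$. Finally, $\sigma_\xi$ preserves $\nabla\xi$ and $\nabla^2\xi$, because these tensors are built from the $\nabla^jR$. By Lemma \ref{closed}, $M_1$ is locally of type (I).
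\end{proof}

\section{Lie algebras and examples}\label{lie}

By a contact metric structure on a Lie algebra we mean a left-invariant one on the simply connected Lie group. In dimension three the non-Sasakian $(\kappa,\mu)$-spaces are described in \cite{BKP}, so we consider dimensions $2n+1\geq5$. We need two families of Lie algebras of this dimension.

Write the Heisenberg algebra as $\h_{2n-3}=(\R^2\otimes\R^{n-2})\oplus\Lambda^2\R^2$, with bracket $[u\otimes x,w\otimes y]=\ip xy\,u\wedge w$. The algebra $\mathfrak{gl}(2,\R)\oplus\so(n-2)$ acts on it by derivations. Denoting by $H$ the identity matrix in $\mathfrak{gl}(2,\R)$, we set
\[
\mathfrak a_{n,T}=\big(\slr\oplus\R(H+T)\big)\ltimes\h_{2n-3},\qquad T\in\so(n-2).
\]
Next, the stabiliser of a null line in $\so(n,1)$ is $(\R H'\oplus\so(n-1))\ltimes\n$, where $H'$ is a boost and $\n\cong\R^{n-1}$ is abelian, with $\ad_{H'}=\I$ on $\n$. We set
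\[
\mathfrak b_{n,T}=\big(\R(H'+T)\ltimes\n\big)\ltimes\R^{n,1},\qquad T\in\so(n-1).
\]

\begin{theorem}\label{liethm}
A Lie algebra of dimension $2n+1\geq5$ admits a non-Sasakian $\varphi$-symmetric contact metric structure if and only if it is isomorphic to some $\mathfrak a_{n,T}$, to some $\mathfrak b_{n,T}$, or, for $n=3$, to $\su(2)\ltimes\CC^2$.
\end{theorem}

In particular, the Lie algebras constructed by Boeckx in \cite{Bo2} belong to this list. We begin with two lemmas. For nondegenerate $q$, the homogeneous structures in the first one are those of Loiudice and Lotta \cite{LL2}.

\begin{lemma}\label{complement}
A Lie algebra $\el$ of dimension $2n+1\geq5$ admits a non-Sasakian $\varphi$-symmetric structure if and only if it embeds in some $\g_{n,q}$ as a vector space complement of $\so(n)$.
\end{lemma}

\begin{proof}
Given such a structure, let $\g\subset\ii$ be the algebra of germs of infinitesimal automorphisms at the identity. The right-invariant fields form a copy of $\el$ complementary to the isotropy algebra $\kk$, and $\g$ is $\sigma_\xi$-invariant by Theorem \ref{main}(iii). We are thus in the setting of Section \ref{isolated}, with $\omega$ nondegenerate. Also $S\neq0$, since $h\neq0$ on a non-Sasakian $(\kappa,\mu)$-space. In Proposition \ref{algebra}, case (a) is excluded because $n\geq2$. Case (c) is excluded because an eigenspace of $h$ with nonzero eigenvalue is an $\omega$-isotropic submodule. Hence $(\g,\kk)\cong(\g_{n,q},\so(n))$.

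Conversely, in the notation of \eqref{stiefel}, choose an inner product $\beta$ on $\R^2$ with area form $\pm\frac12\varepsilon$ for which $a$ is not skew-symmetric. Give $\R^n\otimes\R^2$ the inner product $\ip\cdot\cdot\otimes\beta$, and let $\zeta$ be a unit vector orthogonal to it. Since $d\eta=-\ip\cdot\cdot\otimes\varepsilon$, this defines an invariant contact metric structure on $G_{n,q}/SO(n)$. It is $\varphi$-symmetric by the proof of Lemma \ref{converse}, and it is not Sasakian because $S\neq0$. We pull it back by the orbit map of the simply connected group of $\el$, which is a local diffeomorphism.
\end{proof}

\begin{lemma}\label{null}
Let $\el_0\subset\so(p,s)$, $s\geq1$, be a subalgebra whose connected group is transitive on the negative lines of $\R^{p,s}$. Then $\el_0$ acts irreducibly, and is therefore reductive, or it preserves a totally isotropic subspace of dimension $s$.
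\end{lemma}

\begin{proof}
Let $W$ be a proper nonzero invariant subspace. The negative lines span $\R^{p,s}$, so neither $W$ nor $W^\perp$ contains one. As $W$ is positive semidefinite, $W^\perp$ has negative index $s-\dim(W\cap W^\perp)$. Hence $W\cap W^\perp$ has dimension $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liethm}]
By Lemma \ref{complement} we must find the subalgebras $\el$ with $\g_{n,q}=\el\oplus\so(n)$. Let $L$ be the simply connected group of such a subalgebra. Its orbit through the origin of $G_{n,q}/SO(n)$ is open, and it is complete for an invariant metric. So $L$ acts transitively. Moreover $\el$ is not reductive. Indeed, it has a contact form, whose coadjoint stabiliser is one-dimensional, and in a reductive Lie algebra this forces rank one and dimension at most three. We go through the list \eqref{five}.

\smallskip
\noindent\emph{The algebra $\so(n+2)$.} All its subalgebras are reductive, so there is no solution.

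\smallskip
\noindent\emph{The algebra $\so(n+1,1)$.} Here $L$ is transitive on the unit tangent bundle of hyperbolic space, hence on the negative lines and on the null lines. This contradicts Lemma \ref{null}.

\smallskip
\noindent\emph{The algebra $\so(n,2)$.} The group $L$ is transitive on the negative lines, so $\el$ preserves a totally isotropic plane $\Pi$. This plane is the graph of a map from $\R^2$ onto a plane $\Pi_+\subset\R^n$. Its stabiliser is
\[
\q=\big(\mathfrak{gl}(2,\R)\oplus\so(n-2)\big)\ltimes\h_{2n-3},
\]
where $\so(n-2)=\q\cap\so(n)$ acts on the orthogonal complement of $\Pi_+$ in $\R^n$. Thus $\q=\el\oplus\so(n-2)$, and there is $T\in\so(n-2)$ with $H+T\in\el$. The map $\ad_{H+T}$ preserves both summands, so its eigenvalues on $\q/\el$ are imaginary. Its eigenvalues on $\h_{2n-3}$ have real part $1$ or $2$. Therefore $\h_{2n-3}\subset\el$, and $\el/\h_{2n-3}$ is the graph of a homomorphism $\mathfrak{gl}(2,\R)\to\so(n-2)$. Such a homomorphism vanishes on $\slr$, so $\el=\mathfrak a_{n,T}$.

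\smallskip
\noindent\emph{The algebra $\so(n+1)\ltimes\R^{n+1}$.} The homogeneous space is $\R^{n+1}\times S^n$, which is simply connected, so $L$ acts simply transitively. A maximal compact subgroup $C\subset L$ is then homotopy equivalent to $S^n$. A nontrivial simply connected compact Lie group has nonzero third cohomology, so $n=3$ and $C=SU(2)$. The group $C$ fixes a point of $\R^4$ and acts freely on the unit vectors there, so its linear action is the standard one on $\CC^2$. Since $\dim\el=7>\dim\so(4)$, the algebra $\el$ contains a nonzero translation, and by irreducibility it contains all of them. Hence $\el\cong\su(2)\ltimes\CC^2$.

\smallskip
\noindent\emph{The algebra $\so(n,1)\ltimes\R^{n,1}$.} The linear part $\el_0\subset\so(n,1)$ of $\el$ is transitive on the hyperbolic space $\R H^n$. Suppose that it is irreducible, hence reductive. Then $\el\not\cong\el_0$, so $\el$ contains a nonzero translation and therefore all translations. Thus $\dim\el_0=n$, and no nonzero element of $\el_0$ has a zero on $\R H^n$. A nonzero semisimple linear Lie algebra contains a nonzero element generating a relatively compact group, and such a group has a fixed point. So $\el_0$ is abelian, which is absurd because $\R H^n$ is not flat.

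By Lemma \ref{null}, $\el_0$ therefore preserves a null line, and
\[
\el\subset\q:=\big((\R H'\oplus\so(n-1))\ltimes\n\big)\ltimes\R^{n,1}.
\]
We choose $H'$ to be the boost in the plane spanned by this line and the negative line fixed by $\so(n)$, so that $\so(n-1)=\q\cap\so(n)$. As before, $\q=\el\oplus\so(n-1)$, some $H'+T$ lies in $\el$, and $\el$ contains the eigenspaces of $\ad_{H'}$ on $\q$ with nonzero eigenvalue. These are spanned by $\n$ and the translations in the plane of the boost, and their brackets give the remaining translations. Hence $\el=\mathfrak b_{n,T}$.

\smallskip
Conversely, each of the subalgebras found has dimension $2n+1$ and meets $\so(n)$ trivially, so it is a complement.
\end{proof}

\begin{corollary}
In dimension five, exactly two Lie algebras admit a non-Sasakian $\varphi$-symmetric structure, namely $\slr\times\mathfrak{aff}(\R)$ and $\mathfrak{aff}(\R)\ltimes\R^{2,1}$. Among unimodular Lie algebras of dimension at least five, only $\su(2)\ltimes\CC^2$ admits one.
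\end{corollary}

\begin{proof}
For $n=2$ we have $T=0$ in both families. The traces of $\ad_{H+T}$ on $\mathfrak a_{n,T}$ and of $\ad_{H'+T}$ on $\mathfrak b_{n,T}$ are $2n-2$ and $n-1$, respectively.
\end{proof}

Our last example shows that the implication (ii)$\Rightarrow$(iii) in Theorem \ref{main} depends on the compatibility between $d\eta$ and the metric, and not merely on $\eta$ being a contact form.

\begin{example}
On Euclidean $\R^3$ let $\xi=(\cos f(x_3),\sin f(x_3),0)$, with $f'$ nowhere zero. Then $\eta$ is a contact form with Reeb field $\xi$. The orbits are straight lines, so all the reflections are isometries. The reflection in an orbit at height $t$ replaces $f(x_3)$ by $2f(t)-f(2t-x_3)$. Hence the reflections all preserve $\xi$ only when $f$ is affine. Here $V=\R^3$, and $(\eta,g)$ defines a contact metric structure precisely when $f'=\pm2$.
\end{example}

\begin{thebibliography}{99}

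\bibitem{AN}
A. Andrada and A. J. N\'u\~nez Sullca, \emph{$\varphi$-symmetric Sasakian Lie algebras}, preprint (2026), arXiv:2611.14213.

\bibitem{BFG}
P. Bieliavsky, E. Falbel and C. Gorodski, \emph{The classification of simply-connected contact sub-Riemannian symmetric spaces}, Pacific J. Math. \textbf{188} (1999), 65--82.

\bibitem{Blair}
D. E. Blair, \emph{Riemannian geometry of contact and symplectic manifolds}, 2nd ed., Progress in Math. 203, Birkh\"auser (2010).

\bibitem{BKP}
D. E. Blair, T. Koufogiorgos and B. J. Papantoniou, \emph{Contact metric manifolds satisfying a nullity condition}, Israel J. Math. \textbf{91} (1995), 189--214.

\bibitem{Bo1}
E. Boeckx, \emph{A class of locally $\varphi$-symmetric contact metric spaces}, Arch. Math. (Basel) \textbf{72} (1999), 466--472.

\bibitem{Bo2}
E. Boeckx, \emph{A full classification of contact metric $(k,\mu)$-spaces}, Illinois J. Math. \textbf{44} (2000), 212--219.

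\bibitem{Bo3}
E. Boeckx, \emph{Contact-homogeneous locally $\varphi$-symmetric manifolds}, Glasg. Math. J. \textbf{48} (2006), 93--109.

\bibitem{BBV}
E. Boeckx, P. Bueken and L. Vanhecke, \emph{$\varphi$-symmetric contact metric spaces}, Glasg. Math. J. \textbf{41} (1999), 409--416.

\bibitem{BC1}
E. Boeckx and J. T. Cho, \emph{$\eta$-parallel contact metric spaces}, Differential Geom. Appl. \textbf{22} (2005), 275--285.

\bibitem{BC2}
E. Boeckx and J. T. Cho, \emph{Locally symmetric contact metric manifolds}, Monatsh. Math. \textbf{148} (2006), 269--281.

\bibitem{BoV}
E. Boeckx and L. Vanhecke, \emph{Characteristic reflections on unit tangent sphere bundles}, Houston J. Math. \textbf{23} (1997), 427--448.

\bibitem{BuV}
P. Bueken and L. Vanhecke, \emph{Reflections in $K$-contact geometry}, Math. Rep. Toyama Univ. \textbf{12} (1989), 41--49.

\bibitem{CF}
G. Calvaruso and A. Fino, \emph{Five-dimensional $K$-contact Lie algebras}, Monatsh. Math. \textbf{167} (2012), 35--59.

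\bibitem{CPV}
G. Calvaruso, D. Perrone and L. Vanhecke, \emph{Homogeneity on three-dimensional contact metric manifolds}, Israel J. Math. \textbf{114} (1999), 301--321.

\bibitem{DL}
G. Dileo and A. Lotta, \emph{A classification of spherical symmetric CR manifolds}, Bull. Aust. Math. Soc. \textbf{80} (2009), 251--274.

\bibitem{EP}
M. L. Eaton and M. D. Perlman, \emph{Generating $O(n)$ with reflections}, Pacific J. Math. \textbf{73} (1977), 73--80.

\bibitem{GGV}
J. C. Gonz\'alez-D\'avila, M. C. Gonz\'alez-D\'avila and L. Vanhecke, \emph{Classification of Killing-transversally symmetric spaces}, Tsukuba J. Math. \textbf{20} (1996), 321--347.

\bibitem{JK}
J. A. Jim\'enez and O. Kowalski, \emph{The classification of $\varphi$-symmetric Sasakian manifolds}, Monatsh. Math. \textbf{115} (1993), 83--98.

\bibitem{KN}
S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, vols.~I and II, Interscience, New York (1963, 1969).

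\bibitem{LL1}
E. Loiudice and A. Lotta, \emph{On five dimensional Sasakian Lie algebras with trivial center}, Osaka J. Math. \textbf{55} (2018), 39--49.

\bibitem{LL2}
E. Loiudice and A. Lotta, \emph{Canonical fibrations of contact metric $(\kappa,\mu)$-spaces}, Pacific J. Math. \textbf{300} (2019), 39--63.

\bibitem{No}
K. Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. (2) \textbf{72} (1960), 105--120.

\bibitem{PTV}
F. Pr\"ufer, F. Tricerri and L. Vanhecke, \emph{Curvature invariants, differential operators and local homogeneity}, Trans. Amer. Math. Soc. \textbf{348} (1996), 4643--4652.

\bibitem{Si}
I. M. Singer, \emph{Infinitesimally homogeneous spaces}, Comm. Pure Appl. Math. \textbf{13} (1960), 685--697.

\bibitem{Ta}
T. Takahashi, \emph{Sasakian $\varphi$-symmetric spaces}, T\^ohoku Math. J. (2) \textbf{29} (1977), 91--113.

\end{thebibliography}
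\end{document}
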